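\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem*{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}

\title{The Dimension of Almost Every Partial Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dimension of a poset is the least number of linear orders whose intersection it is. In 1991, Erd\H{o}s, Kierstead and Trotter proved that almost every poset on $n$ points has dimension $\frac n4-\Theta(\frac{n}{\log n})$, with different constants in their two bounds. We find the correct constant and the next term. We show that almost every poset on $n$ points has dimension
$$\frac n4-\frac{\kappa n}{4\log n}-\bigl(1+o(1)\bigr)\frac{\kappa n\log\log n}{2\log^2 n},$$
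where $\kappa=-\sum_{j\ge1}\log(1-2^{-j})=1.2420\ldots$. The same formula holds for unlabelled posets and for interval dimension.
\end{abstract}

\section{Overview}

Every poset\footnote{We follow the terminology of Trotter~\cite{Tbook}. All logarithms are natural.} is the intersection of its linear extensions, and usually far fewer than all of them are needed. Dushnik and Miller~\cite{DM} made this the basis of a measure of complexity which plays much the same role for posets as the chromatic number does for graphs.

\begin{definition}
The dimension $\dim P$ of a poset $P$ is the least size of a family of linear extensions of $P$ in which every two incomparable points appear in both orders.
\end{definition}

Hiraguchi~\cite{Hi} showed that for $n\ge4$ the largest dimension of a poset on $n$ points is $\lfloor n/2\rfloor$. Our concern is the dimension of almost every\footnote{That is, of all but a proportion $o(1)$ of the partial orders on $[n]=\{1,\ldots,n\}$.} poset. To our knowledge, the following has been the best result on this question since 1991.

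\begin{theorem}[Erd\H{o}s, Kierstead and Trotter \cite{EKT}]\label{ekt}
There are constants $c_1,c_2>0$ such that almost every poset $P$ on $[n]$ satisfies
$$\frac n4-\frac{c_1n}{\log n}<\dim P<\frac n4-\frac{c_2n}{\log n}.$$
\end{theorem}

This leaves open whether $(\frac n4-\dim P)\frac{\log n}{n}$ has a limit, and if so what the limit is. We show that it is $\kappa/4=0.3105\ldots$, where
$$\kappa=-\sum_{j\ge 1}\log(1-2^{-j}).$$
Our main result is more precise.

\begin{theorem}\label{main}
For almost every poset $P$ on $[n]$ there is a number $\eta$ with $-6\le\eta\le3$ such that
$$\dim P=\frac n4\left(1-\frac{\kappa}{\log n-2\log\log n+\eta\log\log\log n}\right).$$
\end{theorem}

Expanding the fraction gives the following.

\begin{corollary}\label{expansion}
Almost every poset $P$ on $[n]$ satisfies
$$\dim P=\frac n4-\frac{\kappa n}{4\log n}-\frac{\kappa n\log\log n}{2\log^2n}+O\left(\frac{n\log\log\log n}{\log^2n}\right).$$
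\end{corollary}

In Section~\ref{layers} we pass to a random poset with three layers, and state two theorems about covering its incomparable pairs with short lists of points. In Section~\ref{deduction} we deduce Theorem~\ref{main} from them. They are proved in Sections~\ref{upper} and~\ref{lower}. Section~\ref{other} treats unlabelled posets and interval dimension. First we recall some earlier work and explain informally where the three terms come from.

\subsection{Why a Quarter?}

Kleitman and Rothschild~\cite{KR} proved that almost every poset has three layers, of sizes close to $n/4$, $n/2$ and $n/4$. The relations between adjacent layers behave like fair coin tosses. One linear extension can put a chosen minimal point above everything incomparable with it, so about $n/4$ extensions take care of the bottom two layers. Erd\H{o}s, Kierstead and Trotter showed that this is nearly best possible. They introduced the random bipartite poset partly for this purpose.

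That model was later revisited by Bir\'o, Hamburger, Kierstead, P\'or, Trotter and Wang~\cite{BHKPTW}, and at extreme densities by Gao and Kumar~\cite{GK}. The former paper is the closest to ours. Using Latin rectangles, its authors obtained an upper bound involving the Euler product $\prod_j(1-q^j)$. For a random bipartite poset with $n$ points on each side and density $\frac12$, their bounds place the dimension between $n-(12+o(1))\frac n{\log n}$ and $n-(\frac\kappa2-o(1))\frac n{\log n}$.

The product arises as follows. To save $m$ extensions, we must leave $m$ minimal points without an extension of their own. Each of them can still be the $(j+1)$st highest minimal point in about $n/4m$ extensions, for every $j\ge1$. Such a placement reverses a given incomparable pair containing the point with probability $2^{-j}$. So the pair is missed altogether with probability about $e^{-\kappa n/4m}$. Equating this with $1/n$ gives the second term of Corollary~\ref{expansion}.

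The third term comes from large $j$. These positions are of no use for a typical pair, but they allow each extension to reverse about $\log n$ pairs of our choosing. We can therefore afford to miss about $n\log n$ of the roughly $mn$ pairs, which raises the critical probability to about $\frac{\log^2n}{n}$.

Two things have to be proved. One is that the top layer can be handled by the same extensions as the bottom layer at essentially no cost. The other, which is harder, is that no cleverer choice of extensions does better.

\section{Layered Posets and their use in Bounding Dimension}\label{layers}

Call a partition $(A,B,C)$ of $[n]$ \emph{balanced} if $|A|$, $|B|$ and $|C|$ are within $n^{2/3}$ of $n/4$, $n/2$ and $n/4$ respectively. A poset is \emph{layered} over $(A,B,C)$ if the three \emph{layers} $A,B,C$ are antichains, the points of $A$ are minimal, the points of $C$ are maximal, and all of $A$ is below all of $C$. We say $B$ is \emph{adjacent} to $A$ and to $C$.

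\begin{theorem}[Kleitman and Rothschild \cite{KR}; see also \cite{Br}]\label{kr}
Almost every poset on $[n]$ is layered over a balanced partition.
\end{theorem}

Fix a balanced partition and let $P$ be a uniformly random poset layered over it. The pairs of points in adjacent layers are comparable independently, each with probability $\frac12$. We write \emph{whp} for ``with probability $1-o(1)$, uniformly over balanced partitions'', and we always take $n$ to be large. Call $P$ \emph{regular} if every point of $B$ is comparable with points of both $A$ and $C$, and every $a\in A$ and $c\in C$ have a point of $B$ between them. By a union bound, $P$ is regular whp.

\begin{observation}\label{transfer}
A property of posets on $[n]$ which holds for $P$ whp holds for almost every poset.
\end{observation}

\begin{proof}
Consider the pairs consisting of a balanced partition and a poset layered over it. In at least half of these pairs the poset is regular. It then determines the partition, as $A$ is its set of minimal points and $C$ is its set of maximal points. So the number of pairs is at most twice the number of posets on $[n]$. The property fails in a proportion $o(1)$ of the pairs, and Theorem~\ref{kr} accounts for the posets which lie in no pair.
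\end{proof}

For the rest of the paper we set
$$L=\log n,\qquad J=\lceil100\log L\rceil,\qquad \ell=\Bigl\lfloor\frac{L}{10J}\Bigr\rfloor,\qquad H=\lceil3L\rceil .$$

\begin{definition}
A list is a sequence $(x_1,\ldots,x_k)$ of distinct points of one layer. It covers the pair $\{x_j,y\}$, at position $j$, if $y$ lies in an adjacent layer and is incomparable with each of $x_1,\ldots,x_j$. A family of lists or sets, with repetition allowed, is sparse if no point belongs to more than $L^4$ of its members.
\end{definition}

We can now state the two results on which Theorem~\ref{main} rests. For the first, put
$$N=\lceil n/4+n^{2/3}\rceil,\qquad r=\lceil(L-2\log L+2\log J)/\kappa\rceil,$$
and let $d_+$ be the least even integer which is at least $Nr/(r+1)$.

\begin{theorem}\label{cover}
Let $X$ and $Y$ be fixed subsets of adjacent layers whose sizes are within $n^{2/3}$ of $n/4$. Then whp there are a sparse family of $d_+$ nonempty lists in $X$ and a set $Y'\subseteq Y$ with $|Y'|<n^{0.9}$ such that
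\begin{itemize}
\item[(a)] half of the lists (the short ones) have length at most $J$, and the other half (the long ones) have length at most $\ell$, and
\item[(b)] the lists cover every incomparable pair in $X\times(Y\setminus Y')$.
\end{itemize}
\end{theorem}

For the second, put
$$t=L-2\log L-5\log J,\qquad d_-=\left\lfloor|A|\Bigl(1-\frac\kappa{t-2}\Bigr)\right\rfloor .$$

\begin{theorem}\label{nocover}
Whp, for every choice of $d_-$ lists in $A$ and $d_-$ lists in $B$, each of length at most $H$, some incomparable pair in $A\times B$ is covered by none of them.
\end{theorem}

We will apply Theorem~\ref{cover} four times, and we cannot afford a separate linear extension for each of the resulting lists. Instead we merge lists along matchings in auxiliary bipartite graphs. Reed and Yuditsky~\cite{RY} use this device to merge colour classes from the different parts of a typical graph with a forbidden induced subgraph. Our lists depend on $P$, so we need a version which holds for all sparse families at once.

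\begin{lemma}\label{matching}
Let $U$ and $U'$ be fixed disjoint sets of points. For all nonempty $V\subseteq U$ and $V'\subseteq U'$ of size at most $L$, let $K(V,V')$ be an event determined by the relations between $V$ and $V'$. Call $V$ and $V'$ compatible if it occurs. Then whp the following holds.

Let $\mathcal V$ and $\mathcal V'$ be any sparse families of such subsets of $U$ and $U'$ with $\PP[K(V,V')]\ge n^{-0.1}$ for all $V\in\mathcal V$ and $V'\in\mathcal V'$. Then some matching of compatible pairs misses fewer than $n^{0.9}$ members of the smaller family.
\end{lemma}

\begin{proof}
Suppose a maximal matching misses at least $n^{0.9}$ members of each family. A member meets at most $L^5$ members of its own family. So we can pick $z=\lceil n^{0.8}\rceil$ pairwise disjoint unmatched members of each family, and none of the $z^2$ pairs they form is compatible. There are at most $(n+1)^{2zL}$ ways to specify these $2z$ sets. For each, the $z^2$ events are independent, and they all fail with probability at most $(1-n^{-0.1})^{z^2}\le\exp(-n^{1.5})$. A union bound completes the proof.
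\end{proof}

\section{The Proof of Theorem \ref{main}}\label{deduction}

We show that whp
\begin{equation}\label{sandwich}
d_-<\dim P\le d_++O(n^{0.9}L).
\end{equation}
This is enough, by Observation~\ref{transfer}. Indeed, $\log J=\log\log\log n+O(1)$, and an error of $O(n^{0.9}L)$ in the formula of Theorem~\ref{main} changes its denominator by $o(1)$. So the two sides of \eqref{sandwich} correspond to $\eta=-5+o(1)$ and $\eta=2+o(1)$.

We say a linear extension \emph{reverses} an incomparable pair in adjacent layers if the point from the higher layer comes first. Two sets are \emph{totally incomparable} if each point of one is incomparable with each point of the other.

\begin{proof}[Proof of the lower bound in \eqref{sandwich}]
As $n^{2H}2^{-H^2}=o(1)$, whp no $H$ points of $A$ are totally incomparable with $H$ points of $B$. Given a linear extension, enumerate $A$ as $a_1,a_2,\ldots$ from the top down and $B$ as $b_1,b_2,\ldots$ from the bottom up. If the extension reverses $(a_j,b_k)$, then $\{a_1,\ldots,a_j\}$ and $\{b_1,\ldots,b_k\}$ are totally incomparable. Hence $\min(j,k)<H$, and one of the lists $(a_1,\ldots,a_H)$ and $(b_1,\ldots,b_H)$ covers the pair. By Theorem~\ref{nocover}, whp no $d_-$ linear extensions reverse all the incomparable pairs in $A\times B$.
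\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{sandwich}]
Fix a partition of $B$ into sets $B^-$ and $B^+$ whose sizes differ by at most one. Apply Theorem~\ref{cover} with $(X,Y)$ equal to each of
$$(A,B^+),\qquad(B^-,A),\qquad(B^+,C),\qquad(C,B^-).$$
We denote members of the four resulting families by $\alpha,\beta^-,\beta^+,\gamma$ respectively. Call $(\alpha,\beta^-,\beta^+,\gamma)$ a \emph{good quadruple} if
\begin{itemize}
\item[(i)] $\alpha$ is totally incomparable with $\beta^-$, and $\gamma$ is totally incomparable with $\beta^+$, and
\item[(ii)] the first entry $a_1$ of $\alpha$ is below every entry of $\beta^+$, and the first entry $c_1$ of $\gamma$ is above every entry of $\beta^-$.
\end{itemize}

A given short list and a given long list in adjacent layers are totally incomparable with probability at least $2^{-J\ell}\ge n^{-0.1}$. We use Lemma~\ref{matching} to match the short lists $\alpha$ with the long lists $\beta^-$, and the long lists $\alpha$ with the short lists $\beta^-$. This gives at least $d_+-2n^{0.9}$ couples $(\alpha,\beta^-)$ satisfying (i). In the same way we obtain at least $d_+-2n^{0.9}$ couples $(\beta^+,\gamma)$.

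Next we apply Lemma~\ref{matching} with $U=A\cup B^-$ and $U'=B^+\cup C$. We represent the couples by the sets $V=\{a_1\}\cup\beta^-$ and $V'=\{c_1\}\cup\beta^+$. The event $K(V,V')$ is that each point of $V$ is comparable with each point of $V'$ in an adjacent layer. This is condition (ii), and its probability is at least $2^{-2\ell}\ge n^{-0.1}$. Thus whp we obtain at least $d_+-3n^{0.9}$ good quadruples, no two sharing a list.

We claim that, if $P$ is regular, a good quadruple yields a single linear extension which reverses all the pairs covered by its four lists in their respective sets $X\times Y$. For $b\in B^+$, let $f(b)$ be the length of the longest initial segment of $\alpha$ which is totally incomparable with $b$. For $b\in B^-$, define $g(b)$ in the same way using $\gamma$. Order $B$ from the bottom up as follows:
\begin{enumerate}
\item the entries of $\beta^-$, in order;
\item the rest of $B^+$ after removing the entries of $\beta^+$, by nonincreasing $f$;
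\item the rest of $B^-$ after removing the entries of $\beta^-$, by nondecreasing $g$;
\item the entries of $\beta^+$, in reverse order.
\end{enumerate}
Insert each $a\in A$ in the gap just before the first point of $B$ comparable with it. Insert each $c\in C$ in the gap just after the last point of $B$ comparable with it. By regularity $a$ precedes $c$, so we have a linear extension.

If $\beta^-$ covers $\{a,b\}$, then $a$ is incomparable with $b$ and with every earlier point of $B$, so the pair is reversed. Suppose $\alpha$ covers $\{a,b\}$ at position $j$, where $b\in B^+$. By (ii), $b$ is not in $\beta^+$, so it lies in the second block. Every earlier point $b'$ of $B$ either lies in $\beta^-$ or has $f(b')\ge f(b)\ge j$. In both cases it is incomparable with $a$, using (i) in the first. So this pair too is reversed. The arguments for $\beta^+$ and $\gamma$ are symmetric, and the claim follows.

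Let $Z$ consist of the four sets $Y'$ and the entries of all lists which lie in none of our quadruples. Then $|Z|=O(n^{0.9}L)$. The at most $d_+$ extensions just built reverse every incomparable pair in adjacent layers which avoids $Z$. For each $x\in Z$ we add an extension in which $x$ follows all the points incomparable with it, and one in which it precedes them. Finally, we add two extensions which list $A$, then $B$, then $C$, and which order each layer oppositely. Every incomparable pair now appears in both orders, so $\dim P\le d_++2|Z|+2$.
\end{proof}

\section{A Few Lists Cover Almost All Incomparable Pairs}\label{upper}

We build the lists in two stages. The first does not look at $P$, and is a version of the Latin rectangle construction of~\cite{BHKPTW}. The second adapts the lists to the pairs which the first stage missed.

\begin{proof}[Proof of Theorem \ref{cover}]
Let $m=|X|-d_+$. Then $m=\Theta(n/L)$ and $m\le N/(r+1)\le n/L$. In particular $rm\le d_+$. Choose $X_0\subseteq X$ of size $m$ and identify it with $\mathbb Z_m$. Since $(rJ)^3=o(m)$, we can greedily choose distinct elements $f(q,j)\in\mathbb Z_m$, for $q\in[r]$ and $j\in[J-1]$, such that different ordered pairs of distinct elements have different differences.

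We start one list with each of the $d_+$ points of $X\setminus X_0$. This covers every incomparable pair in $(X\setminus X_0)\times Y$. We index $rm$ of these lists by the pairs $(g,q)\in\mathbb Z_m\times[r]$, and continue the list with index $(g,q)$ by
$$g+f(q,1),\ g+f(q,2),\ \ldots,\ g+f(q,J-1).$$

Consider $x\in X_0$. For each $q\in[r]$ and $j\in[J-1]$, it occupies position $j+1$ in exactly one list with second index $q$. Its predecessors there are the first entry and the points $x+f(q,i)-f(q,j)$ with $i<j$. These $r(J-1)$ sets of predecessors are pairwise disjoint. Hence, for $y\in Y$, the probability that $\{x,y\}$ is incomparable and not covered is
$$\frac12\prod_{j=1}^{J-1}(1-2^{-j})^r\le e^{-\kappa r}\le\frac{L^2}{nJ^2},$$
where we used $\prod_{j\ge J}(1-2^{-j})^r\ge1-r2^{1-J}\ge\frac12$. For fixed $x$ these events are independent, and $|Y|\le n/3$. By the Chernoff bound, whp every $x\in X_0$ lies in at most $L^2/J^2$ uncovered incomparable pairs of $X\times Y$. So there are at most $nL/J^2$ such pairs in all.

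Now declare half of the lists to be long, and repeat the following step for as long as possible. Find a long list of length less than $\ell$ and an uncovered incomparable pair $(x,y)\in X\times Y$ such that $y$ is incomparable with every entry of the list. Then append $x$ to the list. Note that $x$ was not already an entry, as the pair was uncovered, and that the pair is now covered.

Each point ends up in at most $rJ+L^2/J^2$ lists, so the family is sparse. There are at most $nL/J^2$ steps, so the number of lists which reach length $\ell$ is at most $nL/(J^2(\ell-J))=O(n/J)$. Thus at least $n/10$ long lists finish with length less than $\ell$.

Let $Y'$ be the set of points of $Y$ which still lie in an uncovered incomparable pair of $X\times Y$. As no further step is possible, no point of $Y'$ is totally incomparable with any of these lists. We apply Lemma~\ref{matching} to these lists and the singletons of $Y'$, with total incomparability as the event. Its probability is at least $2^{-\ell}\ge n^{-0.1}$. The only matching is the empty one, so whp $|Y'|<n^{0.9}$.
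\end{proof}

\section{Slightly Fewer Lists Leave a Pair Uncovered}\label{lower}

It remains to prove Theorem~\ref{nocover}. There are too many families of lists of length $H$ for a direct union bound to give the required precision. So we first take a union bound over just the first $J$ entries of each list, and show that these leave many well separated pairs uncovered. We then show that each dyadic range of later positions covers only a small share of those pairs.

We use Harris' inequality~\cite{Ha}: two nondecreasing functions of a family of independent random variables have nonnegative covariance. We also use the following two results.

\begin{theorem}[Suen's inequality, in the form of Janson \cite{Ja}]\label{suen}
Let $(E_i)$ be a finite family of events. Suppose there is a graph on the index set such that any two disjoint sets of indices with no edge between them index independent subfamilies. Let $\mu=\sum_i\PP[E_i]$, let $\Delta$ be the sum of $\PP[E_i\cap E_j]$ over the edges $ij$, and let $\delta=\max_i\sum_{j\sim i}\PP[E_j]$. Then the probability that no $E_i$ occurs is at most
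$$\exp\left(-\min\left\{\frac{\mu^2}{8\Delta},\frac{\mu}{6\delta},\frac\mu2\right\}\right).$$
\end{theorem}

The second is a special case of a known comparison in the convex order (see~\cite{DDR}).

\begin{lemma}\label{convex}
Let $X_1,\ldots,X_k$ be indicators which are nondecreasing functions of a family of independent random variables. Let $X_1',\ldots,X_k'$ be independent indicators with the same means. If $\psi$ is convex on the nonnegative integers, then $\EE\psi(\sum X_i)\ge\EE\psi(\sum X_i')$.
\end{lemma}

\begin{proof}
Take the $X_i'$ independent of the underlying variables, and replace $X_i$ by $X_i'$ one index at a time. If $W$ is the current sum of the other terms, then by Harris' inequality
\begin{align*}
\EE\psi(X_i+W)&=\EE\psi(W)+\EE\bigl[X_i(\psi(W+1)-\psi(W))\bigr]\\
&\ge\EE\psi(W)+\EE X_i\cdot\EE\bigl[\psi(W+1)-\psi(W)\bigr]=\EE\psi(X_i'+W).\qedhere
\end{align*}
\end{proof}

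\subsection{Systems of Lists}

Write $d=d_-$. The \emph{leader} of a nonempty list is its first entry. Given a family of lists and a point $x$ which is not a leader, let $I(x)$ be the set of lists having $x$ among their first $J$ entries. For $\lambda\in I(x)$, let $j(\lambda,x)\ge1$ be the number of predecessors of $x$ in $\lambda$. The \emph{weight} of $x$ is
$$w(x)=-\sum_{\lambda\in I(x)}\log\bigl(1-2^{-j(\lambda,x)}\bigr).$$

\begin{definition}
Let $J\le h\le2H$. A system of depth $h$ consists of $d$ lists in $A$ and $d$ lists in $B$, possibly empty and each of length at most $h$, an integer $u$ with $0\le u\le\lceil8\log L\rceil$, and sets $R\subseteq A$ and $S\subseteq B$. Setting $D=e^{u/4}$ and $p=e^{u-t}$, we require that
\begin{itemize}
\item[(a)] the family of lists is sparse, each leader lies in only one list, and no leader lies in $R\cup S$,
\item[(b)] $|R|=\lceil n/(80DL)\rceil$, and every $a\in R$ has $e^{-w(a)}\ge p$ and $|I(a)|\le20DJL$, and
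\item[(c)] $|S|=\lceil n/10\rceil$, and every $b\in S$ has $w(b)\le4$.
\end{itemize}
\end{definition}

This definition does not involve $P$. The number of systems of depth $h$ is at most
\begin{equation}\label{count}
(n+1)^{2dh}\,2^nL\le\exp(nLh).
\end{equation}
Truncating the lists to their first $h'$ entries, where $J\le h'\le2H$, gives a system of depth $h'$. We put $M=|R||S|p$, and note that $1\le D\le2L^2$ and
\begin{equation}\label{sizes}
p=\frac{D^4L^2J^5}{n}\le\frac{L^{11}}n,\qquad M=(1+o(1))\frac{nLD^3J^5}{800}\le nL^8.
\end{equation}

\begin{lemma}\label{clean}
Suppose $d$ lists in $A$ and $d$ lists in $B$, each of length at most $H$, cover all the incomparable pairs in $A\times B$. Then the lists of some system of depth $H$ cover all the incomparable pairs in its set $R\times S$.
\end{lemma}

\begin{proof}
Call a point \emph{heavy} if it lies in more than $L^4$ lists. Each layer has at most $dH/L^4\le n/L^3$ heavy points. Delete them from all the lists. Then, as in~\cite{BHKPTW}, go through the lists in turn, and delete the current leader of each nonempty list from all the other lists. A leader which has been processed is never deleted later.

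Let $A_0$ and $B_0$ be the sets of points of $A$ and $B$ which are neither heavy nor leaders. Deleting a point from a list does not uncover any pair which avoids that point. So every incomparable pair in $A_0\times B_0$ is still covered. Each list contributes at most $\kappa$ to the total weight, so each of $A_0$ and $B_0$ has total weight at most $\kappa d\le n/3$.

We have $|B_0|\ge|B|-d-n/L^3\ge n/5$, and at most $n/12$ points of $B_0$ have weight exceeding $4$. So we can choose $S\subseteq B_0$ satisfying (c).

Let $m=|A_0|$. Then $m\ge\frac{\kappa|A|}{t-2}-\frac n{L^3}$, which gives
$$m\ge\frac{n}{4L}\qquad\text{and}\qquad\frac{\kappa d}m\le(t-2)\bigl(1+O(L^{-2})\bigr)\le t-1.$$
For integers $u\ge0$, let $R_u=\{a\in A_0:w(a)\le t-u\}$. These sets are nested, and they are empty for $u>L$. Moreover
$$m\le\sum_{a\in A_0}(t-w(a))\le\sum_{u\ge0}|R_u|.$$
If $|R_u|<me^{-u/4}/10$ for all $u\le\lceil8\log L\rceil$, then the last sum is less than $\frac m{10}(\sum_{u\ge0}e^{-u/4}+L^{-1})<m$, which is impossible. So we can fix such a $u$ with $|R_u|\ge m/(10D)$.

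Since $\sum_{a\in A_0}|I(a)|\le dJ\le mLJ$, at most $m/(20D)$ points of $A_0$ have $|I(a)|>20DJL$. This leaves at least $m/(20D)\ge n/(80DL)$ points of $R_u$, from which we choose $R$.
\end{proof}

Given a system and $J\le h\le2H$, let $\Gamma_h(x)$ consist of $x$ and its predecessors in those lists which have $x$ among their first $h$ entries. The \emph{$h$-support} of a pair $e=(a,b)\in R\times S$ is
$$\bigl(\Gamma_h(a)\times\{b\}\bigr)\cup\bigl(\{a\}\times\Gamma_h(b)\bigr).$$
It grows with $h$. By sparseness, each $\Gamma_h(x)$ has at most $L^6$ points, and each point lies in at most $L^6$ of these sets. If the $h$-supports of $(a,b)$ and $(a',b')$ meet, then $\Gamma_h(a)$ meets $\Gamma_h(a')$ and $\Gamma_h(b)$ meets $\Gamma_h(b')$. Hence
\begin{equation}\label{overlap}
\text{each $h$-support meets at most $L^{24}$ $h$-supports, including itself.}
\end{equation}

\subsection{The First $J$ Positions}

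Fix a system of depth $J$. For each $e\in R\times S$ we define an event $E_e$ which guarantees that $e$ is incomparable and uncovered. The obvious event may be too strongly correlated with its neighbours, so we thin it at random. For this purpose let $(\xi_e)_{e\in A\times B}$ be independent uniform variables on $[0,1]$, independent of $P$. The same variables are used for every system.

Let $k=\lfloor L/10\rfloor$, and define a function on the nonnegative integers by
$$\psi(x)=\begin{cases}2^{-k}(1+k-x)&\text{if }x\le k,\\2^{-x}&\text{if }x\ge k.\end{cases}$$
It is convex and decreasing, and $2^{-k-x}\le\psi(x)\le2^{-x}$. For $e=(a,b)$, let $T_e$ be the set of lists in $I(a)$ in which every predecessor of $a$ other than the leader is incomparable with $b$. The distribution of $|T_e|$ depends only on $a$.

\begin{lemma}\label{thin}
For every $e\in R\times S$ we have $\EE\psi(|T_e|)\ge p/2$.
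\end{lemma}

\begin{proof}
For $\lambda\in I(a)$ let $q_\lambda=2^{-j(\lambda,a)}$. The event $\lambda\in T_e$ has probability $2q_\lambda$ and is nondecreasing in the indicators of incomparability. By Lemma~\ref{convex}, it suffices to bound $\EE\psi(W)$, where $W$ is a sum of independent indicators with means $2q_\lambda$. We have $\EE2^{-W}=\prod_\lambda(1-q_\lambda)=e^{-w(a)}$.

If $w(a)\le L/2$, then $\EE\psi(W)\ge2^{-k}e^{-w(a)}\ge n^{-0.6}\ge p$. Otherwise, we use
$$\EE\psi(W)\ge\EE\bigl[2^{-W}\mathbf 1_{W\ge k}\bigr]=e^{-w(a)}\,\PP[\widetilde W\ge k],$$
where $\widetilde W$ is a sum of independent indicators with means $q_\lambda/(1-q_\lambda)\ge-\log(1-q_\lambda)$. The mean of $\widetilde W$ is at least $w(a)>5k$, so $\PP[\widetilde W\ge k]\ge\frac12$ by Chebyshev's inequality. Finally, $e^{-w(a)}\ge p$.
\end{proof}

Put $\theta_a=p/(2\,\EE\psi(|T_e|))\le1$. Let $F_e$ be the event that $b$ is comparable with the leader of every list in $T_e$ and
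$$\xi_e\le\theta_a2^{|T_e|}\psi(|T_e|).$$
The right side is at most $1$. Let $\mathcal G_b$ denote the relations between $b$ and the points of $A$ which are not leaders. These determine $T_e$, and different lists have different leaders, so
\begin{equation}\label{conditional}
\PP[F_e\mid\mathcal G_b]=\theta_a\psi(|T_e|)\qquad\text{and}\qquad\PP[F_e]=p/2.
\end{equation}

Let $E_e$ be the event that (i) $a$ and $b$ are incomparable, (ii) $F_e$ occurs, and (iii) in every list in $I(b)$, some predecessor of $b$ is comparable with $a$. If $E_e$ occurs, then no list covers $e$ at a position at most $J$. The three conditions involve disjoint sets of variables, and (iii) has probability at least $e^{-w(b)}\ge e^{-4}$ by Harris' inequality. Therefore
\begin{equation}\label{probability}
p/220\le\PP[E_e]\le p.
\end{equation}
The event $E_e$ is determined by $\xi_e$ and the relations on the $J$-support of $e$. For a deeper system, we define all these events using its truncation to depth $J$.

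The next proof follows the usual treatment of maximal disjoint families (see~\cite[Chapter~8]{AS}), with Suen's inequality in place of Janson's.

\begin{lemma}\label{many}
Whp, every system of depth $J$ has a set of $s=\lceil nLJ^2\rceil$ pairs $e\in R\times S$ with pairwise disjoint $J$-supports for which $E_e$ occurs.
\end{lemma}

\begin{proof}
Fix a system. Write $e\sim e'$ if $e\ne e'$ and their $J$-supports meet. This graph satisfies the hypothesis of Theorem~\ref{suen}. Fix $e=(a,b)$ and consider its neighbours $e'=(a',b')$.

If $b'\ne b$, then $F_e$ and $F_{e'}$ are independent, so $\PP[E_e\cap E_{e'}]\le p^2$.

If $b'=b$ and $|I(a)\cap I(a')|\le L/20$, then
\begin{align*}
\PP[F_e\cap F_{e'}\mid\mathcal G_b]&=\theta_a\psi(|T_e|)\,\theta_{a'}\psi(|T_{e'}|)\,2^{|T_e\cap T_{e'}|}\\
&\le\theta_a\psi(|T_e|)\,\psi(0)2^{L/20}\le\theta_a\psi(|T_e|)\,n^{-0.03}.
\end{align*}
So $\PP[E_e\cap E_{e'}]\le pn^{-0.03}$ by \eqref{conditional}.

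The number of remaining neighbours is at most $|I(a)|J/(L/20)\le400DJ^2$, and for each of them $\PP[E_e\cap E_{e'}]\le p$. Using \eqref{sizes} and \eqref{overlap}, we conclude that
$$\sum_{e'\sim e}\PP[E_e\cap E_{e'}]\le401DJ^2p.$$

Let $\Omega$ be any set of at least half of the pairs in $R\times S$. For the events indexed by $\Omega$ we have $\mu\ge M/440$, $\Delta\le401DJ^2M$ and $\delta\le L^{24}p\le1$. By Theorem~\ref{suen}, the probability that none of them occurs is at most $\exp(-cM/(DJ^2))$, for an absolute constant $c>0$.

Suppose the conclusion fails for our system. Take a maximal set $\mathcal W$ of pairs with disjoint $J$-supports whose events occur, so that $|\mathcal W|<s$. Let $\Omega$ consist of the pairs whose $J$-supports avoid those of $\mathcal W$. Then no event indexed by $\Omega$ occurs. For a fixed $\mathcal W$, the events indexed by $\Omega$ are independent of those indexed by $\mathcal W$, and $|\Omega|\ge|R||S|-sL^{24}\ge|R||S|/2$. Summing over $\mathcal W$ and using $M\ge s$, we see that the probability of failure is at most
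$$\sum_{i<s}\frac{M^i}{i!}\exp\Bigl(-\frac{cM}{DJ^2}\Bigr)\le\exp\Bigl(s\log\frac{eM}s-\frac{cM}{DJ^2}\Bigr).$$
By \eqref{sizes}, the first term in the exponent is $O(nLJ^2\log(DJ))$, while the second has order $nLD^2J^3$. So the probability is at most $\exp(-c'nLJ^3)$ for an absolute constant $c'>0$. By \eqref{count}, we can sum this over all systems of depth $J$.
\end{proof}

\subsection{The Later Positions}

Let $s_0=\lceil5nL\rceil$. We twice use the disjointness bound of Erd\H{o}s and Tetali~\cite{ET}: if the probabilities of a family of events sum to at most $\nu$, then the probability that some $s_0$ mutually independent members all occur is at most $\nu^{s_0}/s_0!\le(e\nu/s_0)^{s_0}$.

In a system of depth $H$, say that two pairs $e,e'\in R\times S$ form a \emph{tangle} if their $J$-supports are disjoint, their $H$-supports meet, and both $E_e$ and $E_{e'}$ occur.

\begin{lemma}\label{tangles}
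Whp, no system of depth $H$ has $s_0$ tangles whose $2s_0$ pairs have pairwise disjoint $J$-supports.
\end{lemma}

\begin{proof}
Fix a system. By \eqref{overlap} there are at most $|R||S|L^{24}$ possible tangles, and each occurs with probability at most $p^2$. So by \eqref{sizes} we may take $\nu=L^{24}Mp\le L^{43}$. The probability in question is at most $n^{-0.9s_0}\le\exp(-4.5nL^2)$. By \eqref{count} there are at most $\exp(4nL^2)$ systems.
\end{proof}

A \emph{level} is a number $h\in\{J,2J,4J,\ldots\}$ with $h<H$. There are at most $J$ levels. Say that $e$ is \emph{caught at level $h$} if $E_e$ occurs and some list covers $e$ at a position in $(h,2h]$. This event is determined by $\xi_e$ and the relations on the $2h$-support of $e$.

\begin{lemma}\label{caught}
Whp, for every level $h$, no system of depth $2h$ has $s_0$ pairs with pairwise disjoint $2h$-supports which are all caught at level $h$.
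\end{lemma}

\begin{proof}
Fix $h$, a system, and $e=(a,b)\in R\times S$. Consider a list which has $a$ at a position greater than $h$. If it covers $e$, then $b$ is incomparable with $h-1$ specified points which are not leaders. This event is determined by $\mathcal G_b$ and is nondecreasing in the indicators of incomparability, whereas $\psi(|T_e|)$ is nonincreasing in them. By \eqref{conditional} and Harris' inequality, it occurs together with $F_e$ with probability at most $\frac p2\cdot2^{-(h-1)}$.

Now consider a list which has $b$ at a position greater than $h$. If it covers $e$, then $a$ is incomparable with $h$ specified points other than $b$. This event is independent of $F_e$, so both occur with probability at most $p2^{-h}$.

At most $2L^4$ lists contain $a$ or $b$. Hence we may take $\nu=2L^42^{-h}M$. By \eqref{sizes}, and since $h\ge100\log L$,
$$\frac{e\nu}{s_0}\le L^{12}2^{-h}\le e^{-h/2}.$$
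So the probability for our system is at most $\exp(-2.5nLh)$. By \eqref{count} there are at most $\exp(2nLh)$ systems of depth $2h$. Summing over the systems and the levels completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nocover}]
Whp, $P$ and the variables $\xi_e$ satisfy the conclusions of Lemmas~\ref{many}, \ref{tangles} and~\ref{caught}. Suppose they do, and that there are nevertheless lists as in the theorem which cover every incomparable pair in $A\times B$. Take the system of depth $H$ given by Lemma~\ref{clean}.

Applying Lemma~\ref{many} to its truncation, we obtain $s$ pairs with disjoint $J$-supports whose events $E_e$ occur. Choose a maximal collection of disjoint tangles among them, and discard the pairs in these tangles. By Lemma~\ref{tangles}, at least $s-2s_0$ pairs remain. By maximality, their $H$-supports are pairwise disjoint. As the lists have length at most $H$, so are their $2h$-supports, for every level $h$.

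Each remaining pair is incomparable, so some list covers it. Since $E_e$ occurs, this happens at a position greater than $J$, and so the pair is caught at some level. By Lemma~\ref{caught}, fewer than $s_0$ of the remaining pairs are caught at each level. Thus $s\le(J+2)s_0=O(nLJ)$, which contradicts $s\ge nLJ^2$.
\end{proof}

\section{Other models and other notions of dimension}\label{other}

Pr\"omel~\cite{Pr} showed that the number of isomorphism classes of posets on $n$ points is asymptotic to the number of posets on $[n]$ divided by $n!$. A class contains at most $n!$ posets on $[n]$. So an isomorphism invariant property of almost every poset on $[n]$ is also a property of almost every class.

\begin{corollary}
Theorem~\ref{main} holds for almost every unlabelled poset on $n$ points.
\end{corollary}

An \emph{interval order} is a poset whose points are closed real intervals, with $x<y$ when $x$ lies entirely to the left of $y$. The \emph{interval dimension} of a poset is the least number of interval orders whose intersection it is. It is at most the dimension, and it can be much smaller. For typical posets it is not.

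\begin{corollary}
The formula of Theorem~\ref{main} also gives the interval dimension of almost every poset on $[n]$.
\end{corollary}

\begin{proof}
Only the lower bound needs proof. Given an interval order $Q$ extending the random layered poset $P$, enumerate $A$ by nonincreasing right endpoint and $B$ by nondecreasing left endpoint. If $a_j$ is not below $b_k$ in $Q$, then $\{a_1,\ldots,a_j\}$ and $\{b_1,\ldots,b_k\}$ are totally incomparable in $P$. If $P$ is an intersection of interval orders, then for every incomparable pair $(a,b)\in A\times B$, one of them does not have $a$ below $b$. The proof of the lower bound in \eqref{sandwich} now applies without change.
\end{proof}

Our lower bound uses only $A$ and $B$, while our upper bound handles all three layers. So for almost every poset, deleting all the maximal points lowers the dimension by only $O(n\log\log\log n/\log^2n)$.

We have not determined the fourth term of the expansion. The proof confines the number $\eta$ of Theorem~\ref{main} to the interval $[-5-o(1),\,2+o(1)]$, and we do not know whether it converges.

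\end{document}
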